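# Diffractive production of many hadrons at ultrahigh energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reaction $h+h\to N$ hadrons, with all hadrons separated by rapidity gaps, is considered in the black disk mode. The eikonal equations with rescatterings in all pairs are solved for any $N$, and the cross sections are summed over $N$. The mass-shell damping factor $\frac14$ known for $N=3$ becomes $2/(N^2-N+2)$, which is too weak for unitarity. With the full eikonal propagator there is a critical production coupling. Below it the summed cross section grows as $\ln s$, with a coefficient given by a convergent series; above it the growth is a power of $s$. For a Gaussian eikonal with disk radius $R_0\ln s-\beta d\ln\ln s$, where $d$ is the width of the edge, the critical coupling is nonzero if and only if $\beta>3/4$. The pomeron pole has $\beta=1$. At weak coupling the unitarity inequality is proved for all energies and impact parameters.

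## 1 Introduction

The growth of the $pp$ cross sections at the LHC and in cosmic rays is compatible with an approach to a black disk whose radius increases as $\ln s$ [1]. In this regime rescatterings change production amplitudes strongly. Anisovich, Matveev and Nikonov [2] wrote a three-body $K$-matrix equation for $h_1+h_3\to h_1+h_2+h_3$ with mass-shell intermediate states. They solved it and found that final state interactions reduce the amplitude by a factor of about $\frac14$. The technique was applied to lepton pairs and quarkonia in [3].

For many produced hadrons one meets the Finkelstein–Kajantie problem [4]: the sum of multi-gap cross sections may grow as a power of $s$. Absorption was proposed long ago as a remedy [5,6]. The froissaron theory [7] brought out the role of the disk edge and of the $\ln\ln s$ term in its radius, and gap cross sections of order $\ln s$ are expected in that picture.

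The problem has remained under dispute. Khoze, Martin and Ryskin [8,9] argued that a negative $\ln\ln s$ term places the production amplitude inside the black region, where it is absorbed. Their argument compares radii. It does not evaluate the sum over multiplicities, and it gives no condition on the size of that term or on the coupling. Martynov and Tersimonov [10] found that the survival factor fails for chains of bare pomerons and heavy showers, and they later introduced vertices with zeros [11].

Here we extend the equation of [2] to any multiplicity and decide, within that model, when absorption is sufficient. The production vertex is a constant, and all pairs of hadrons rescatter. We show that the argument of [8,9] needs two further conditions: $\beta>3/4$, and a coupling not exceeding a critical value. Both thresholds are sharp.

In Section 2 we define the model. In Section 3 the $N$-body equations are solved, first on the mass shell and then with the full propagator. Section 4 contains the main result, the summation over $N$. The Conclusion lists what is and is not established.

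## 2 Multiparticle production amplitude in the impact parameter space

Let $\xi=\ln s$, and let the input pomeron have intercept $1+\Delta>1$ and slope $\alpha'$. We use the dimensionless variables $y=\Delta\xi$ and $\mathbf r=\mathbf b/d$, with $d=\sqrt{\alpha'/\Delta}$. The elastic profile function is

$$
T=1-S=1-e^{-u}=\frac{-2iK}{1-iK},\qquad
u(\mathbf r,y)=c\,y^{-\beta}\exp\Big(y-\frac{r^2}{4y}\Big), \tag{1}
$$

where $c>0$ and $\beta\ge0$. A pomeron pole gives $\beta=1$. We keep $\beta$ free in order to test the argument of [8,9]. Up to terms vanishing at large $y$, the equality $u=1$ holds at the radius

$$
R(y)=2y-\beta\ln y+\ln c. \tag{2}
$$

The $N=n+1$ final hadrons are numbered $0,\dots,n$ in the order of their rapidities. Hadrons $j-1$ and $j$ are joined by a *link* $\ell_j=(\mathbf r_j,y_j)$, which consists of their transverse separation and their rapidity gap $y_j\ge y_{\min}>0$. We write $d\ell=d^2r\,dy$. A pair $i<j$ has the eikonal $u_{ij}=u(\ell_{i+1}+\dots+\ell_j)$. The input amplitude is the chain of disks

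$$
f_0=g^{n-1}\prod_{j=1}^n iT(\ell_j). \tag{3}
$$

For $n=2$ this is the black disk input of [2].

Let $A$ be the amplitude with rescatterings included. The production probability at impact parameter $\mathbf x$ and total rapidity $Y$ is

$$
G_n(\mathbf x,Y)=\lambda^{n-1}\int\prod_{j=1}^n d\ell_j\;
\delta^2\Big(\mathbf x-\sum\mathbf r_j\Big)\,\delta\Big(Y-\sum y_j\Big)\,
\Big|\frac{A}{g^{n-1}}\Big|^2 . \tag{4}
$$

The dimensionless coupling $\lambda\propto|g|^2$ includes the phase space constant. We put

$$
G=\sum_{n\ge2}G_n,\qquad \sigma_{\rm gap}=\frac{\alpha'}{\Delta}\int d^2x\,G .
$$

These channels are a part of the inelastic ones, so unitarity requires

$$
G(\mathbf x,Y)\le 1-e^{-2u(\mathbf x,Y)}. \tag{5}
$$

## 3 System of equations for $N$ hadrons

### 3.1 Mass-shell rescatterings

Let $A^{(\alpha)}$ collect the diagrams whose last interaction is in the pair $\alpha$. The equations of [2], written for all pairs, are

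$$
A^{(\alpha)}=a_\alpha\Big(f+\sum_{\gamma\ne\alpha}A^{(\gamma)}\Big),\qquad
a_\alpha=\frac{iK_\alpha}{1-iK_\alpha}=-\frac{T_\alpha}{2}. \tag{6}
$$

Here $f=f_0/(1-iK_{0n})$ and $A=f+\sum A^{(\alpha)}$. Adding $a_\alpha A^{(\alpha)}$ to both sides gives $A^{(\alpha)}=iK_\alpha A$, and hence

$$
A=\frac{f}{1-i\sum_\alpha K_\alpha}. \tag{7}
$$

When all pairs are inside their disks, $-iK_\alpha\to1$ and $A/f\to2/(N^2-N+2)$. For $N=3$ this is the factor $\frac14$.

This damping is insufficient. Since $0\le-iK\le1$, we have $|A|\ge|f_0|/(N^2-N+2)$ everywhere. With $\int d^2r\,T^2\simeq4\pi y^2$, already for $N=3$ we get

$$
\int d^2x\,G_2\ge\frac{\lambda\pi^2}{120}\,Y^5\,(1+o(1)).
$$

This is the same power as without screening [8], whereas the total cross section grows as $Y^2$.

### 3.2 Rescatterings with the full eikonal propagator

In the eikonal approach the transverse positions are frozen. An intermediate state propagates in time with the function $\theta(t-t')=\frac12+\frac12\,{\rm sgn}(t-t')$, and the mass-shell replacement keeps only the first term. We now keep both.

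Let production take place at $t=0$. Let the pair $\alpha$ absorb at a rate $v_\alpha(t)\ge0$, which is even in $t$ and satisfies $\int v_\alpha dt=u_\alpha$. Write $(\hat\theta F)(t)=\int_{-\infty}^tF\,dt'$. The two-body scattering operator is $\hat a_\alpha=-(1+v_\alpha\hat\theta)^{-1}v_\alpha$. Acting on the unit function, it gives $\frac12\int dt\,\hat a_\alpha1=\frac12(e^{-u_\alpha}-1)=a_\alpha$.

The Faddeev equations [12] read

$$
F_\alpha=\hat a_\alpha\hat\theta\Big(f\delta(t)+\sum_{\gamma\ne\alpha}F_\gamma\Big),\qquad
A^{(\alpha)}=\int F_\alpha\,dt. \tag{8}
$$

If the explicit $\hat\theta$ in (8) is replaced by $\frac12\int dt$, we recover (6).

To solve (8), put $\psi=\hat\theta(f\delta+\sum_\gamma F_\gamma)$, so that $F_\alpha=\hat a_\alpha(\psi-\hat\theta F_\alpha)$. Applying $1+v_\alpha\hat\theta$ gives $F_\alpha=-v_\alpha\psi$. Therefore $\dot\psi=f\delta-\psi\sum v_\alpha$, and

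$$
A=\psi(+\infty)=f\prod_\alpha S_\alpha^{1/2}.
$$

Propagation of the incoming pair at $t<0$ gives in the same way $f=f_0S_{0n}^{1/2}$. Thus

$$
A=f_0\,S_{0n}\prod_{(ij)\ne(0n)}S_{ij}^{\,\nu},\qquad \nu=\tfrac12 . \tag{9}
$$

This is the product form familiar from Glauber theory and the absorption model [13]. It shows that the nonzero limit $\frac14$ comes from dropping the principal value part between successive interactions.

Below we allow any $0\le\nu\le1$. The value $\nu=0$ is the usual survival factor of [8–10], and $\nu=1$ assigns a full $S$-matrix to every pair. We have

$$
\Big|\frac{A}{g^{n-1}}\Big|^2=W_n\,e^{-2(1-\nu)u_{0n}},\qquad
W_n=\prod_{j=1}^nT^2(\ell_j)\,\exp\Big(-2\nu\sum_{i<j}u_{ij}\Big). \tag{10}
$$

## 4 Black disk mode and the sum over multiplicities

Fix a transverse axis and write a link as $\mathbf r=(2y+\zeta,w)$. Then

$$
u=c\,y^{-\beta}\exp\Big(-\zeta-\frac{\zeta^2+w^2}{4y}\Big)\le c\,y^{-\beta}e^{-\zeta}. \tag{11}
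$$

We call $Z_j=\zeta_1+\dots+\zeta_j$ the *height* of hadron $j$, with $Z_0=0$. Define

$$
M_n(p)=\int\prod d\ell_j\,W_n\,e^{pZ_n},\qquad M_0=W_0=1,\qquad p_0=\frac{3}{2\beta}.
$$

These integrals are finite for $p_0<p<2$ (Section 4.1), an interval that is non-empty for $\beta>3/4$.

Cutting a chain into pieces removes only factors that do not exceed one, so $M_{k+l}\le M_kM_l$. By Fekete's lemma we can define

$$
\kappa(p)=\lim_nM_n^{1/n}=\inf_nM_n^{1/n},\qquad
\frac1{\lambda_c}=\kappa_*=\inf_{p_0<p<2}\kappa(p). \tag{12}
$$

In particular, $\kappa^n\le M_n\le C_\eta(\kappa e^\eta)^n$ for every $\eta>0$ (positivity of $\kappa$ is shown in Section 4.4). For $\nu=0$ one has simply

$$
\kappa(p)=\phi(p)\equiv\int d\ell\,T^2e^{p\zeta}.
$$

**Main result.** For the amplitude (9), with any $0\le\nu\le1$, the following statements hold.

**(A)** If $\beta>3/4$, then $0<\lambda_c<\infty$. For $\lambda<\lambda_c$,

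$$
\lim_{s\to\infty}\frac{\sigma_{\rm gap}}{\ln s}
=4\pi\alpha'\sum_{k+l\ge1}\lambda^{k+l}\int W_k\,W'_l\;\ln\frac{(1+\Gamma)^2}{\Gamma(2+\Gamma)}<\infty . \tag{13}
$$

The integral runs over two chains, one of $k\ge0$ links and one (primed) of $l\ge0$ links, and

$$
\Gamma=2\nu\sum_{i=0}^ke^{-Z_i}\sum_{j=0}^le^{-Z'_j}+2(1-\nu)\,e^{-Z_k-Z'_l}. \tag{14}
$$

**(B)** Let $\beta>3/4$ and $\max(1,p_0)<p<2$. If $\lambda\le4^{-\beta}/(3\Phi(p))$, with $\Phi$ given in (17), then (5) holds for all $\mathbf x$ and $Y$.

**(C)** If $\beta>3/4$ and $\lambda>\lambda_c$, or if $\beta\le3/4$ and $\lambda>0$, there is a $\delta>0$ such that $\sigma_{\rm gap}\ge\alpha's^\delta$ for all large $s$.

The derivation uses two standard ideas from probability: the dominance of one large step in a sum [14], and the joining of "bridges" for self-avoiding walks [15]. Positive constants that may change from line to line are denoted by $C$.

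### 4.1 The one-link integral

For any transverse vector $\mathbf q$, put $\zeta_{\mathbf q}=\mathbf q\cdot\mathbf r-(1+q^2)y$. For a unit vector along the axis this is $\zeta$. Completing the square in (1) gives

$$
u=c\,y^{-\beta}\exp\Big(-\zeta_{\mathbf q}-\frac{|\mathbf r-2\mathbf qy|^2}{4y}\Big). \tag{15}
$$

It follows that

$$
T^2e^{p\zeta_{\mathbf q}}=(cy^{-\beta})^p\;T^2u^{-p}\;e^{-p|\mathbf r-2\mathbf qy|^2/4y}.
$$

The factor $T^2u^{-p}$ depends only on $r$ and $y$, so we first integrate the Gaussian along a circle of fixed $r$. By convexity, the part of a circle lying in a disk of radius $t$ has length at most $2\pi t$. Hence, for any point $\mathbf a$,

$$
\oint dl\,e^{-\gamma|\mathbf r-\mathbf a|^2}\le\int_0^\infty2\pi t\cdot2\gamma t\,e^{-\gamma t^2}dt=\pi^{3/2}\gamma^{-1/2}.
$$

Uniformly in $\mathbf q$ we obtain

$$
\int d^2r\,T^2e^{p\zeta_{\mathbf q}}\le\frac{2\pi^{3/2}c^p}{\sqrt p}\;y^{1/2-\beta p}J_p(y),\qquad
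J_p(y)=\int_0^\infty dr\,T^2u^{-p}. \tag{16}
$$

For $0<p<2$ the function $J_p$ is bounded. To see this, note that $T\le\min(1,u)$ gives $T^2u^{-p}\le e^{-\eta|\ln u|}$ with $\eta=\min(p,2-p)$. At large $y$ we have $u=1$ at some $r_0\ge y$, and

$$
|\ln u|=\frac{|r^2-r_0^2|}{4y}\ge\frac{|r-r_0|}{4},
$$

so $J_p\le8/\eta$. On a bounded interval of $y$ it is enough to use $J_p\le\int u^{2-p}dr$.

Therefore, for $p_0<p<2$,

$$
\int d\ell\,T^2e^{p\zeta_{\mathbf q}}\le\Phi(p)\equiv\frac{2\pi^{3/2}c^p}{\sqrt p}\int_{y_{\min}}^\infty dy\;y^{1/2-\beta p}J_p(y)<\infty. \tag{17}
$$

This gives $M_n\le\Phi^n$ and $\lambda_c\ge1/\Phi(p)>0$.

### 4.2 The longest gap and the unitarity inequality

Divide the integral (4) according to which link has the largest $y$. Suppose that $k$ links lie on one side of it and $l=n-1-k$ on the other. We use the delta functions to eliminate this link.

Its rapidity is at least $Y/n$, and $T^2\le u^p$ for $0\le p\le2$. Use (15) and the additivity of $\zeta_{\mathbf q}$, and drop all rescatterings across the longest gap except that of the pair $(0n)$. The integrand (10) is then at most

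$$
n^{\beta p}\,e^{-2u(\mathbf x,Y)}\,U^p\;W_kW'_l\prod_{\text{other links}}e^{p\zeta_{\mathbf q}},\qquad
U=c\,Y^{-\beta}e^{-\zeta_{\mathbf q}(\mathbf x,Y)}. \tag{18}
$$

Choose $\mathbf q=\mathbf x/2Y$. By (15), $U=u(\mathbf x,Y)$. Equation (17) now gives

$$
G\le u^pe^{-2u}\sum_{n\ge2}n^{1+\beta p}(\lambda\Phi)^{n-1}. \tag{19}
$$

Since $n^{1+\beta p}\le(2\cdot4^\beta)^{n-1}$, the sum is at most $2$ under the condition of (B). For $1\le p\le2$ we have $2u^p\le2u+2u^2\le e^{2u}-1$. Hence $G\le1-e^{-2u}$, which proves (B).

### 4.3 Cross section below the critical coupling

Let $\lambda<\lambda_c$, and choose $p\in(p_0,2)$ with $\lambda\kappa(p)<1$. Direct the axis along $\mathbf x$, take $\mathbf q=\mathbf x/x$, and write $x=R(Y)+z$. Then $U=e^{-z}$ and $d^2x=2\pi(R+z)\,dz$.

We first show that the limit $Y\to\infty$ can be taken under the sum and the integrals. From (11), $u(R,Y)\to1$. For large $Y$ and $-R\le z\le0$, it follows that

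$$
\ln u(\mathbf x,Y)\ge-1+\frac{R^2-x^2}{4Y}\ge-1+\frac{|z|}4.
$$

Let $E(z)=\exp(-2e^{|z|/4-1})$ for $z<0$, and $E(z)=1$ for $z\ge0$. By (18), the integrand of $Y^{-1}\int d^2x\,G$ is bounded by

$$
C(1+|z|)\,e^{-pz}E(z)\;n^{\beta p}\lambda^{n-1}\,W_kW'_l\,e^{p(Z_k+Z'_l)}. \tag{20}
$$

This bound does not depend on $Y$, and it is integrable in $z$. Integration over the links gives $M_kM_l$, and the sum over $k$ and $l$ converges because $\lambda\kappa(p)<1$. Dominated convergence therefore applies.

Now fix $z$ and the two side chains, numbering the links of each outward from the longest gap. This does not change $W_k$ or $W'_l$. As $Y\to\infty$, the eliminated link is indeed the longest. By (11) its eikonal tends to

$$
t=e^{-z+Z_k+Z'_l}.
$$

Likewise, the eikonal between hadron $i$ of one side chain and hadron $j$ of the other tends to $t\,e^{-Z_i-Z'_j}$. All rescatterings across the gap thus combine into $e^{-\Gamma t}$, with $\Gamma$ from (14).

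The remaining integral over $z$ is of Frullani type:

$$
\int_0^\infty\frac{dt}t\,(1-e^{-t})^2e^{-\Gamma t}=\ln\frac{(1+\Gamma)^2}{\Gamma(2+\Gamma)}.
$$

Since $2\pi(R+z)/Y\to4\pi$ and $Y=\Delta\ln s$, we obtain (13).

The bound (20) also describes the events. They occur in a ring of finite width at the edge of the disk. One gap takes almost all the rapidity, and the multiplicity distribution has a geometric tail.

For the three-hadron reaction of [2], the same argument holds at any $\lambda$ when $\beta>3/4$, and gives

$$
\sigma_{2\to3}\simeq8\pi\alpha'\lambda\,\ln s\int d\ell\;T^2e^{-2\nu u}\ln\frac{(1+\Gamma)^2}{\Gamma(2+\Gamma)},\qquad
\Gamma=2\nu+2e^{-\zeta}. \tag{21}
$$

Rescatterings therefore reduce this cross section by a factor proportional to $\ln^{-4}s$, instead of a constant.

### 4.4 Power growth

The integrand of (4) is positive, so it is enough to exhibit a suitable set of chains. We use two sets of links, called *fast* and *long*:

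$$
\begin{aligned}
\mathcal F_D:&\quad D\le\zeta\le D+1,\quad w^2\le y,\quad y\ge D^2 &&(D\ge0),\\
\mathcal L_D:&\quad -D\le\zeta\le1-D,\quad w^2\le y,\quad e^{D/\beta}\le y\le2e^{D/\beta} &&(D\text{ large},\ \beta>0).
\end{aligned}
$$

On both sets $(\zeta^2+w^2)/y$ is bounded. By (11), $u$ is of order $y^{-\beta}e^{-D}$ on the first set and of order one on the second. Hence

$$
\int_{\mathcal F_D}d^2r\,T^2\ge C^{-1}y^{1/2-2\beta}e^{-2D},\qquad
\int_{\mathcal L_D}d\ell\,T^2\ge C^{-1}e^{p_0D}. \tag{22}
$$

We build chains from *blocks*, each with a fixed number of links and total rapidity at most $L$. Join $B=\lfloor(Y-y_{\min})/L\rfloor$ blocks, and close the chain with a link of $\mathcal F_0$ that takes the remaining rapidity. By (22) this link costs at most a power of $Y$. Power growth in $s$ therefore follows if the weight of these chains, with couplings and rescatterings included, is otherwise at least $C^{-1}\Theta^B$ with $\Theta>1$.

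#### 4.4.1 The case $\beta\le3/4$

Take as a block one link of $\mathcal F_1$ with $y\le L$. By (11), $u_{ij}\le Ce^{-(j-i)}$. The sum over all pairs is then at most $C(B+1)$, with $C$ independent of $L$. Thus

$$
\Theta\ge C^{-1}\lambda\int^Ldy\;y^{1/2-2\beta}.
$$

For $\beta\le3/4$ the integral diverges as $L\to\infty$, so $\Theta>1$ can be reached for any $\lambda>0$.

For $\beta>3/4$, chains of the same links at a fixed $L$ give $M_n(p)\ge C^{-n}$, uniformly in $p>0$. Hence $\kappa_*>0$ and $\lambda_c<\infty$, which completes (A).

#### 4.4.2 The case $\beta>3/4$, $\nu=0$

Summing (22) over the sets $\mathcal L_D$ shows that $\phi(p)=\infty$ for $0\le p\le p_0$. The sets $\mathcal F_D$ show that $\phi(p)=\infty$ for $p>2$. Also $\phi(2)=\lim_{p\uparrow2}\phi(p)$. So $\lambda>\lambda_c$ means that $\lambda\phi(p)>1$ for all $p\ge0$.

Let $\phi_L$ be the same integral restricted to $y\le L$ and $r\le3L$. For large $L$ the sets $\{p\ge0:\lambda\phi_L(p)\le1\}$ are compact. They decrease with $L$ and have empty intersection, so one of them is empty. Fix this $L$.

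We use the Cramér–Chernoff theorem [16]. For a finite measure $\mu$ of bounded support with $\mu(\zeta>0)>0$, it states that

$$
\lim_{B\to\infty}\big[\mu^{\otimes B}(\zeta_1+\dots+\zeta_B\ge0)\big]^{1/B}=\min_{p\ge0}\int e^{p\zeta}d\mu.
$$

Take $d\mu=\lambda T^2d\ell$ on the restricted set, so that the right side exceeds one. For chains with $Z_B\ge0$, the only eikonal present, $u_{0n}$, is bounded by (11). This gives $\Theta>1$.

#### 4.4.3 The case $\beta>3/4$, $\nu>0$

Here different blocks absorb one another, and this interaction has to be controlled. We proceed in three steps.

*Step 1: $\kappa(p)$ is non-decreasing on $(p_0,2)$.* Take $p<p'$ in this interval and $\epsilon>0$. Two classes of chains contribute only $o(M_n)$ to $M_n(p)$:

- Chains containing a link with $y>e^{\epsilon n}$. By (16) they give at most $Ce^{-(\beta p-3/2)\epsilon n}\sum_{k+l=n-1}M_kM_l$.
- Chains with $u_{0n}>n^2$. They give at most $\Phi^ne^{-2\nu n^2}$.

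For any other chain, let $Y$ be its total rapidity and $x$ its end-to-end distance. We have $Y\le ne^{\epsilon n}$ and $u(x,Y)\le n^2$. If $x\le2Y$, then $Y-x^2/4Y\ge(2Y-x)/2$. In all cases, therefore,

$$
2Y-x\le2\beta\epsilon n+O(\ln n).
$$

This set of chains and the weight $W_n$ are invariant under rotations. We may thus replace $e^{pZ_n}$ by its angular average $I_0(px)e^{-2pY}$. Both $I_0(px)e^{-px}$ and $I_0(p'x)e^{-p'x}$ lie between constant multiples of $(1+x)^{-1/2}$, so

$$
I_0(px)e^{-2pY}\le C\,e^{(p'-p)(2Y-x)}\,I_0(p'x)e^{-2p'Y}.
$$

It follows that $\kappa(p)\le e^{2\beta\epsilon(p'-p)}\kappa(p')$. Letting $\epsilon\to0$ proves the claim.

*Step 2: chains whose height almost never falls.* Fix $p_1<p_2$ in $(p_0,2)$. Choose $Q>0$ so that $\Phi(p_2)e^{-(p_2-p_1)Q}\le\kappa_*/2$. Let $\lambda\kappa_*>1$, and choose $p\in(p_0,p_1)$ and $\epsilon>0$ such that

$$
8\epsilon+(p-p_0)Q<\ln(\lambda\kappa_*). \tag{23}
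$$

Put $h=\epsilon n$. Chains with $Z_n>Qn$ contribute at most $(\kappa_*/2)^n$ to $M_n(p)$.

Next take $p'\in(p_0,p)$. Chains with $Z_j-Z_i<-h$ for a given pair $i<j$ contribute at most

$$
M_i(p)\,M_{j-i}(p')\,M_{n-j}(p)\,e^{-(p-p')h}.
$$

By Step 1, the sum of these terms over all pairs is $o(\kappa(p)^n)$.

For large $n$, at least half of $M_n(p)\ge\kappa_*^n$ thus comes from chains with $Z_n\le Qn$ and $Z_j-Z_i\ge-h$ for all $i<j$. Sort them into $O(n)$ classes $D\le Z_n<D+1$, with integer $D\in(-h-1,Qn]$. For one of the classes,

$$
\int\prod d\ell_j\,W_n\ge\frac{\kappa_*^n\,e^{-pD}}{Cn}. \tag{24}
$$

At the cost of a factor $2$, we restrict this class to bounded total rapidity. Its members will be called *cores*.

*Step 3: joining the cores.* Put $D'=D+2h$, so that $D'>h-1$. A block consists of four parts, in this order:

1. a link of $\mathcal F_{2h}$;
2. a core;
3. another link of $\mathcal F_{2h}$;
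4. a link of $\mathcal L_{D'}$.

The two fast links are restricted to $4h^2\le y\le4h^2+1$. The hadron at the end of the long link is counted as the first hadron of the next block, so each block has $n+3$ hadrons. The construction has three properties:

- Each block raises the height by at least $2h$.
- Every hadron of a block, except the first, is higher than the first by at least $h$.
- The height of the next block's first hadron, minus the height of a hadron of the given block, is at least $-D'$ for the last hadron and at least $h-D'$ for all the others.

Hadrons of different blocks are separated by a long link, so (11) gives $u_{ij}\le ce^{-D'}e^{-(Z_j-Z_i)}$. For two blocks with $m$ blocks between them we obtain

$$
\sum u_{ij}\le c\,\big[1+(n+2)e^{-h}\big]^2e^{-2hm}.
$$

The two hadrons of the closing link are treated as a final block, with one square bracket replaced by $2$.

Inside a block, any pair not contained in the core has $Z_j-Z_i\ge h$. Such pairs add at most $Cne^{-h}$. All rescatterings other than those inside the cores therefore give a factor of at least $e^{-C(B+1)}$, with $C$ independent of $n$ for large $n$.

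By (22), the two fast links have weight $e^{-8h-O(\ln n)}$ or more, and the long link has weight at least $C^{-1}e^{p_0D}$. Combining these with (24) and $D\le Qn$ gives

$$
\Theta\ge(\lambda\kappa_*)^n\exp\big[-8\epsilon n-(p-p_0)Qn-O(\ln n)\big].
$$

By (23) this exceeds one for large $n$. Statement (C) is proved.

### 4.5 Disks and bare pomerons in the gaps

The use of $T$ in the links of (3) is essential. Take $\beta=1$ and $\nu=0$, and replace $T$ by the bare pomeron $u$. Then

$$
\int d^2r\,u^2e^{p\zeta}=\frac{2\pi c^2}{y}\,e^{(p-2)^2y/2}.
$$

The integral over $y$ diverges for every $p$, and the argument of Section 4.4.2 gives power growth at any coupling. This agrees with the negative conclusion of [10], which was obtained with bare pomerons in the gaps.

Saturation of the links supplies the missing factor $y^{-1/2}$ in (16). That factor is what opens the interval $3/2<p<2$ for the pomeron pole.

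## 5 Conclusion

The eikonal equations for diffractive production have been solved for any number of hadrons. Their mass-shell form contains the factor $\frac14$ of [2] as the case $N=3$, but it violates unitarity at every nonzero coupling. With the full propagator, production is confined to the edge of the disk at weak coupling, and the sum over multiplicities can be controlled with rescatterings in all pairs.

For the pomeron pole, and for any $\beta>3/4$, the sum has two regimes separated by the coupling (12). Below it, $\sigma_{\rm gap}$ obeys (13) and $\sigma_{\rm gap}/\sigma_{\rm tot}\propto1/\ln s$. Above it, the Finkelstein–Kajantie growth persists despite all elastic rescatterings. For $0<\beta\le3/4$ the radius has the form proposed in [9], yet unitarity fails at every coupling.

These statements concern the model of Section 2: a one-channel Gaussian eikonal, a constant local vertex, and no high-mass showers. The feedback of gap events on the eikonal is not included, so the power growth in (C) means that the assumed elastic amplitude is inconsistent with such a coupling. The point $\lambda=\lambda_c$ is not treated. The pointwise inequality (5) is proved only in the range given in (B), and we have not estimated $\lambda$ for real hadrons.
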